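\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Corollary~\ref{cor:main}}
\newtheorem*{introB}{Corollary~\ref{cor:sharp}}
\newtheorem*{introC}{Theorem~\ref{thm:rel}}
\newtheorem*{introD}{Corollary~\ref{cor:dense}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}

\title{Generators and Relations of Kac--Moody Pro-$p$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
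We prove that the pro-$p$ unipotent subgroup of a complete Kac--Moody group over
a finite field, in the sense of Mathieu and Rousseau, need not be finitely
generated. This answers a question of Capdeboscq and R\'emy. In fact, over every
finite field there are such groups that map onto an infinite product of copies
of the $p$-adic integers. If each edge of the Dynkin diagram lies on a cycle,
then the group is finitely generated exactly when $p$ exceeds the absolute values
of the off-diagonal Cartan entries. We also show that, in the range where finite
generation was known, the group need not be finitely presented. This happens over
every prime field of odd order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 2014 I.~Capdeboscq and B.~R\'emy, using work of G.~Rousseau, proved that the
Sylow pro-$p$ subgroups of a complete Kac--Moody group over a finite field are
finitely generated, provided that the characteristic is large compared with the
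Cartan matrix \cite{CR,Ro}. They asked whether this proviso is needed, and what
happens in higher homological degrees. Here we show that the proviso cannot be
dropped, that for many diagrams it is exactly the right condition, and that it
does not guarantee a finite presentation.

For a matrix of untwisted affine type these groups are the Sylow pro-$p$
subgroups of Chevalley groups over $\F_q[[t]]$. In that case Capdeboscq,
Lubotzky and R\'emy found finite presentations, under restrictions on the rank
and on $q$ \cite{CLR}. Much less is known for matrices of indefinite type.

We recall the construction of Mathieu and Rousseau \cite{Mat,Ro}; see also
\cite[Chapter 8]{Ma1}. Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan
matrix and put
$$
M_A=\max_{i\ne j}|a_{ij}|.
$$
Let $\cU_\Q$ be the $\Q$-algebra with generators $e_i$, $i\in I$, and the
\textbf{Serre relations}
$$
(\ad e_i)^{1+|a_{ij}|}e_j=0\qquad (i\ne j).
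$$
It is a Hopf algebra in which the $e_i$ are primitive, and it is graded by
\textbf{height}, each $e_i$ having height one. The divided powers
$e_i^{(n)}=e_i^n/n!$ generate a graded Hopf algebra $\cU=\cU(A)$ over $\Z$. For
a commutative ring $R$, let $\cU_R=\cU\otimes R$, let $\widehat{\cU}_R$ be its
completion with respect to height, and set
$$
U_A(R)=\{g\in\widehat{\cU}_R \mid g \text{ has constant term }1,\
\Delta(g)=g\otimes g\}.
$$
Throughout, $p$ is a prime, $q=p^r$, and $\Z_p$ denotes the $p$-adic integers.
The group $U_A(\F_q)$ is a pro-$p$ group, usually denoted $U^{\mathrm{ma}+}$. It
is open in the Mathieu--Rousseau complete Kac--Moody group
$G^{\mathrm{pma}}_A(\F_q)$. Generation, presentation and cohomology of pro-$p$
groups are always meant in the topological sense.

\begin{thm}[Rousseau \cite{Ro}, Capdeboscq--R\'emy {\cite[Section 2]{CR}}]
\label{thm:CR}
If $p>M_A$, then $U_A(\F_q)$ is generated by the simple root groups
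$\{\exp(te_i)\mid t\in\F_q\}$. In particular it is finitely generated.
\end{thm}

In \cite[Section 2.3]{CR} Capdeboscq and R\'emy ask ``whether topological finite
generation is true without any assumption comparing $p$ or $q$ with respect to
$A$''. More generally they ask whether the cohomological finiteness of
$U_A(\F_q)$ depends on the Lie-theoretic data and on the ground field, and they
single out the second homology. Our first result settles the question on finite
generation.

\begin{introA}
Suppose that there are indices $i\ne j$ such that either
\begin{itemize}
\item[a)] $|a_{ij}|>p$ and $|a_{ji}|\ge2$, or
\item[b)] $|a_{ij}|\ge p$ and the edge $\{i,j\}$ lies on a cycle of the Dynkin
diagram.
\end{itemize}
Then for every power $q$ of $p$ the group $U_A(\F_q)$ maps onto $\Z_p^{\N}$. In
particular it is not finitely generated.
\end{introA}

Here the Dynkin diagram is the simple graph with an edge $\{i,j\}$ whenever
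$i\neq j$ and $a_{ij}\ne0$, so that a cycle has at least three vertices. Both
cases are instances of our main theorem (Theorem~\ref{thm:gen}), whose hypothesis
is the existence of a certain closed walk in the diagram. Together with
Theorem~\ref{thm:CR} they give exact criteria.

\begin{introB}
If every edge of the Dynkin diagram lies on a cycle, then $U_A(\F_q)$ is finitely
generated if and only if $p>M_A$. The same holds for
$A=\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$ whenever
$p\ne a$.
\end{introB}

Our second result concerns relations.

\begin{introC}
Suppose that either
\begin{itemize}
\item[a)] there are indices $i\ne j$ such that $a=|a_{ij}|$ and $b=|a_{ji}|$ are
at least $2$ and
$$
\max(a+1,b)<p<(a+1)(b-1),
$$
or
\item[b)] $p=3$ and there are four indices such that $a_{kl}=-1$ for any two
distinct indices $k,l$ among them.
\end{itemize}
Then $H^2(U_A(\F_p);\F_p)$ is infinite. If moreover $p>M_A$, then $U_A(\F_p)$ is
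finitely generated but not finitely presented.
\end{introC}

For example, the group of
$\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$ is not finitely
generated over any finite field of characteristic $2$. Over $\F_5$ and $\F_7$ it
has two generators and needs infinitely many relations.

The closest earlier results concern the density of the minimal Kac--Moody group
$G_A(\F_q)$ of Tits \cite{Ti} in its completion. Rousseau found an example over
$\F_2$ in which density fails \cite{Ro}. T.~Marquis showed that it fails whenever
$|a_{ij}|\ge q+1$ and $|a_{ji}|\ge2$ for some $i\ne j$ \cite{Ma2}. These results
show that the simple root groups need not generate $U_A(\F_q)$. They do not
exclude finite generation, and for a given matrix they apply to only finitely
many fields. We obtain the following strengthening.

\begin{introD}
Under the hypotheses of Corollary~\ref{cor:main}, the closure of $G_A(\F_q)$ has
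infinite index in $G^{\mathrm{pma}}_A(\F_q)$ for every power $q$ of $p$.
\end{introD}

The proofs use the fact that a module and its $q$-th Frobenius twist become
isomorphic on $\F_q$-points. We construct a module with basis $v_0,v_1,\dots$ in
which the span of $v_N,v_{N+1},\dots$ is the Frobenius twist of the whole. Then
$U_A(\F_q)$ acts by periodic matrices, that is, through $GL_N(\F_q[[z]])$. The
determinant kills every real root group, but we show that its image has infinite
rank. For Theorem~\ref{thm:rel} we place a module and its Frobenius twist on the
two sides of a Serre relation and take a trace.

Several known devices enter. Operators that add one element to an order ideal of
a coloured poset are familiar from minuscule representations \cite{Gr}. Writing a
Chevalley generator as a sum of commuting generators of a simply laced diagram,
and comparing the groups of two Cartan matrices, are both used in \cite{Ma2}. We
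produce Frobenius twists by the Brauer construction for permutation modules
\cite{Br}.

We do not decide finite generation for every matrix. For instance, the case $p=a$
of Corollary~\ref{cor:sharp} is not treated. Nor do we treat homology in degrees
greater than two, or the other completions considered in \cite{CR}.

\section{Basics}\label{sec:basics}

The facts in this section are standard in substance. We include proofs so that
Theorem~\ref{thm:CR} is the only result on Kac--Moody groups needed before
Section~\ref{sec:appl}.

Each homogeneous component of $\cU$ is finitely generated and torsion-free, hence
free. For $y\in\cU$ put
\begin{equation}\label{eq:ad}
\ad_i^{(n)}(y)=\sum_{k=0}^n(-1)^ke_i^{(n-k)}\,y\,e_i^{(k)}\in\cU .
\end{equation}
This is the coefficient of $t^n$ in $\exp(te_i)\,y\exp(-te_i)$. It equals
$(\ad e_i)^n(y)/n!$, so it is primitive if $y$ is.

\begin{lem}\label{lem:funct}\
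\begin{itemize}
\item[a)] If $A'$ is a principal submatrix of $A$, then $U_{A'}(\F_q)$ is a
retract of $U_A(\F_q)$.
\item[b)] If $\wt A$ has the same index set as $A$ and
$|\wt a_{kl}|\ge|a_{kl}|$ for all $k,l$, then $e_k\mapsto e_k$ defines a
surjection of graded Hopf algebras $\cU(\wt A)\to\cU(A)$. It induces a continuous
homomorphism $U_{\wt A}(\F_q)\to U_A(\F_q)$.
\end{itemize}
\end{lem}

\begin{proof}
For a), map $\cU(A')$ to $\cU(A)$ by $e_k\mapsto e_k$, and map back by killing
the remaining generators. For b), note that the Serre relations of $A$ imply
those of $\wt A$. All of these maps preserve heights, divided powers and
coproducts.
\end{proof}

Let $\cO$ be the graded dual of $\cU_{\F_p}$. Its elements are the linear
functionals that vanish in all but finitely many heights. It is a graded
commutative algebra, with product dual to $\Delta$. If $R$ is a commutative
$\F_p$-algebra and $g\in U_A(R)$, then $f\mapsto f(g)$ is a ring homomorphism
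$\cO\to R$.

\begin{lem}\label{lem:test}
If $f\in\cO$ vanishes on all products
$$
\exp(t_1e_{i_1})\cdots\exp(t_me_{i_m})\in U_A(\F_p[t_1,\dots,t_m]),
$$
then $f=0$.
\end{lem}

\begin{proof}
Comparing coefficients, we see that $f$ kills every monomial
$e_{i_1}^{(n_1)}\cdots e_{i_m}^{(n_m)}$. These monomials span $\cU_{\F_p}$.
\end{proof}

The next lemma supplies group elements with a prescribed leading term. It is a
variant of the twisted exponentials of \cite{Ro}.

\begin{lem}\label{lem:curve}
Let $s\in\cU$ be primitive and homogeneous, with $s^{(m)}=s^m/m!\in\cU$ for all
$m$. Let $x$ be obtained from $s$ by applying finitely many operators
$\ad_i^{(m)}$, and let $h$ be its height. Fix $n\ge h$. Then there are
homogeneous elements $x_2,x_3,\dots\in\cU_{\F_q}$, of heights $2h,3h,\dots$, with
the following property. For each $\lambda\in\F_q$ there is
$g_\lambda\in U_A(\F_q)$ such that
$$
g_\lambda\equiv1+\lambda x+\lambda^2x_2+\lambda^3x_3+\cdots
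$$
modulo terms of height greater than $n$. Moreover the homogeneous components of
$g_\lambda-1$ lie in the ideal of $\cU_{\F_q}$ generated by the $s^{(m)}$,
$m\ge1$.
\end{lem}

\begin{proof}
Let $k$ be an algebraic closure of $\F_q$, and let $B_n$ be the quotient of
$\cU_k$ by the terms of height greater than $n$. Let $B_n^+$ be its part of
positive height. Let $H_n\subset1+B_n^+$ be the group generated by the elements
$$
w\exp(ts)\,w^{-1},
$$
where $t\in k$ and $w$ runs over the group generated by all $\exp(ue_i)$,
$u\in k$. Being generated by connected algebraic subgroups, $H_n$ is a closed
connected subgroup \cite[2.2]{Bo}. It is stable under the $q$-th power Frobenius
map of $B_n$, so it is defined over $\F_q$. For $c\in k$ let $\mu_c$ be the
endomorphism of $B_n$ that multiplies terms of height $d$ by $c^d$. Then $H_n$ is
stable under every $\mu_c$.

The tangent space of $H_n$ at $1$ is a subspace of $B_n^+$. It contains $s$ and
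is stable under conjugation by every $\exp(ue_i)$, hence under every
$\ad_i^{(m)}$. Thus it contains $x$.

The ring $\F_q[H_n]$ is graded by height, and the ideal $\mathfrak m$ of the
point $1$ is its part of positive degree. Homogeneous lifts $y_1,\dots,y_e$ of a
basis of $\mathfrak m/\mathfrak m^2$ generate this ring. Since $H_n$ is smooth we
have $e=\dim H_n$, so these generators are algebraically independent. Hence
$y_l\mapsto dy_l(x)\lambda$ defines a graded homomorphism
$\F_q[H_n]\to\F_q[\lambda]$, where $\lambda$ has degree $h$. The corresponding
curve in $H_n$ has tangent vector $x$ at $\lambda=0$. Since the homomorphism is
graded, the curve has the form $1+\lambda x+\lambda^2x_2+\cdots$, with $x_m$ of
height $mh$.

It remains to lift the $\F_q$-points of this curve. Each map $H_{d+1}\to H_d$ is
surjective. Its kernel is connected, since a point $g$ of the kernel is joined to
$1$ within the kernel by the curve $c\mapsto\mu_c(g)$. By Lang's theorem
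\cite[\S16]{Bo}, $H_{d+1}(\F_q)\to H_d(\F_q)$ is surjective. So each point of
$H_n(\F_q)$ lifts to an element $g$ of
$\varprojlim H_d(\F_q)\subset\widehat{\cU}_{\F_q}$. Every point of $H_d$ is the
truncation of an element of $U_A(k)$ that is congruent to $1$ modulo the ideal
generated by the $s^{(m)}$, $m\geq 1$. Therefore $g$ lies in $U_A(\F_q)$ and has
the last property claimed.
\end{proof}

\section{Coloured Posets and String Modules}\label{sec:posets}

A \textbf{coloured poset} is a finite poset $\Pi$ together with a map $\Pi\to I$,
called the colour, such that neighbours in the Hasse diagram have different
colours. An \textbf{ideal} of $\Pi$ is a downward closed subset, possibly empty.
Let $W(\Pi)$ be the free abelian group on the set of ideals. For $v\in\Pi$ define
an operator $E_v$ on $W(\Pi)$ as follows. If $v\notin X$ and $X\cup\{v\}$ is an
ideal, then $E_v(X)=X\cup\{v\}$. Otherwise $E_v(X)=0$. Put
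$$
\mathsf e_i=\sum_{v\text{ of colour }i}E_v .
$$

\begin{defn}\label{defn:adm}
A coloured poset is \textbf{$A$-admissible} if, for all $i\ne j$, each element of
colour $j$ has at most $|a_{ij}|$ neighbours of colour $i$.
\end{defn}

\begin{prop}\label{prop:poset}
Let $\Pi$ be a coloured poset.
\begin{itemize}
\item[a)] The operator $\mathsf e_i^n/n!$ sends an ideal $X$ to the sum of all
ideals obtained from $X$ by adding $n$ elements of colour $i$.
\item[b)] If $v$ does not have colour $i$, then
$$
\exp(t\mathsf e_i)\,E_v\exp(-t\mathsf e_i)=
\prod_{u>v}(1+tE_u)\cdot E_v\cdot\prod_{u<v}(1-tE_u),
$$
where $u$ runs over the neighbours of $v$ of colour $i$.
\item[c)] If $\Pi$ is $A$-admissible, then $e_i\mapsto\mathsf e_i$ makes $W(\Pi)$
a $\cU(A)$-module.
\end{itemize}
\end{prop}

\begin{proof}
Clearly $E_v^2=0$. If $u$ and $v$ are incomparable, then $E_u$ and $E_v$ commute.
If they are comparable but are not neighbours, then some element lies strictly
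between them, and $E_uE_v=E_vE_u=0$. So operators of non-neighbours always
commute. Hence
$$
\exp(t\mathsf e_i)=\prod_{u\text{ of colour }i}(1+tE_u),
$$
and a) follows. In the conjugate of $E_v$ by this product, the factors belonging
to non-neighbours of $v$ cancel. Since $E_uE_v=0$ for $u<v$ and $E_vE_u=0$ for
$u>v$, we obtain b).

Suppose that $\Pi$ is $A$-admissible. By b), the polynomial
$\exp(t\mathsf e_i)\,\mathsf e_j\exp(-t\mathsf e_i)$ has degree at most
$|a_{ij}|$ in $t$. This is the Serre relation, so $\cU_\Q$ acts on
$W(\Pi)\otimes\Q$. By a), the subring $\cU$ preserves $W(\Pi)$.
\end{proof}

We use the Brauer construction in the following form.

\begin{lem}\label{lem:brauer}
Let $W$ be a $\cU$-module with a finite $\Z$-basis $\mathcal X$. Suppose that a
finite $p$-group $P$ permutes $\mathcal X$ and commutes with $\cU$. For
$u\in\cU$, let $\bar u$ be the reduction modulo $p$ of the submatrix of $u$ whose
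rows and columns are indexed by the fixed set $\mathcal X^P$. Then
$u\mapsto\bar u$ makes $\F_p[\mathcal X^P]$ a $\cU$-module, and the coordinate
projection
$$
\beta:W^P\to\F_p[\mathcal X^P]
$$
is a map of $\cU$-modules.
\end{lem}

\begin{proof}
Let $w\in W^P$ and $Y\in\mathcal X^P$. The $Y$-coordinate of $uw$ is
$\sum_Xu_{YX}w_X$, and the summand is constant on each $P$-orbit in $\mathcal X$.
Modulo $p$ only the fixed points contribute, so $\beta(uw)=\bar u\,\beta(w)$.
Since $\beta$ is surjective, $u\mapsto\bar u$ is multiplicative.
\end{proof}

\begin{defn}\label{defn:string}
Let $\kappa=(\kappa_0,\kappa_1,\dots)$ be a finite or infinite sequence in $I$,
and let $\mathbf n=(n_0,n_1,\dots)$ be a sequence of positive integers of the
same length. The \textbf{string module} $S(\kappa,\mathbf n)$ is the
$\cU_{\F_p}$-module with basis $v_0,v_1,\dots$ in which, for $m\ge1$,
$$
e_i^{(m)}v_k=
\begin{cases}
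v_{k+1}&\text{if }(i,m)=(\kappa_k,n_k),\\
0&\text{otherwise.}
\end{cases}
$$
If the sequences have finite length $N$, the basis is $v_0,\dots,v_N$.
\end{defn}

These formulas need not respect the relations of $\cU_{\F_p}$, so a string module
need not exist. When it exists, write $c_{lk}(u)$ for the coefficient of $v_l$ in
$uv_k$. Then $c_{lk}=0$ for $l<k$. For $l\ge k$ the functional $c_{lk}$ is a
homogeneous element of $\cO$ of height $n_k+\cdots+n_{l-1}$. Thus every
$g\in U_A(\F_q)$ has a lower unitriangular matrix $(c_{lk}(g))$.

\begin{lem}\label{lem:frob}
Suppose that $S(\kappa,\mathbf n)$ and $S(\kappa,q\mathbf n)$ both exist. Then
each $g\in U_A(\F_q)$ has the same matrix on the two modules.
\end{lem}

\begin{proof}
Let $c_{lk}$ and $c'_{lk}$ be the matrix coefficients of the two modules. The
matrix of $\exp(te_i)$ on the second is obtained from its matrix on the first by
raising every entry to the $q$-th power. This operation respects products of
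matrices, so Lemma~\ref{lem:test} gives $c'_{lk}=c_{lk}^{\,q}$ in $\cO$. For
$g\in U_A(\F_q)$ we conclude that $c'_{lk}(g)=c_{lk}(g)^q=c_{lk}(g)$.
\end{proof}

\section{The Failure of Finite Generation}\label{sec:gen}

We now define the closed walks that occur in the main theorem.

\begin{defn}\label{defn:circuit}
Let $(\kappa_k)_{k\in\Z}$ be a sequence in $I$ with period $L\ge2$ and with
$\kappa_k\ne\kappa_{k+1}$ for all $k$. Put $m_k=p$ if $L$ divides $k$, and
$m_k=1$ otherwise. The sequence is a \textbf{$p$-branching circuit} for $A$ if,
for every $k$,
$$
|a_{\kappa_{k+1}\kappa_k}|\ge
\begin{cases}
m_k+1&\text{if }\kappa_{k-1}=\kappa_{k+1},\\
m_k&\text{if }\kappa_{k-1}\ne\kappa_{k+1}.
\end{cases}
$$
\end{defn}

\begin{thm}\label{thm:gen}
If $A$ has a $p$-branching circuit, then for every power $q$ of $p$ there is a
continuous epimorphism $U_A(\F_q)\to\Z_p^{\N}$.
\end{thm}

\begin{cor}\label{cor:main}
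Suppose that there are indices $i\ne j$ such that either
\begin{itemize}
\item[a)] $|a_{ij}|>p$ and $|a_{ji}|\ge2$, or
\item[b)] $|a_{ij}|\ge p$ and the edge $\{i,j\}$ lies on a cycle of the Dynkin
diagram.
\end{itemize}
Then for every power $q$ of $p$ the group $U_A(\F_q)$ maps onto $\Z_p^{\N}$. In
particular it is not finitely generated.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $\kappa_0=j$ and $\kappa_1=i$. In case a) let $L=2$. In case b) let $L$ be
the length of the cycle, and let $\kappa$ run around it. In both cases $\kappa$
is a $p$-branching circuit.
\end{proof}

\begin{cor}\label{cor:sharp}
If every edge of the Dynkin diagram lies on a cycle, then $U_A(\F_q)$ is finitely
generated if and only if $p>M_A$. The same holds for
$A=\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$ whenever
$p\ne a$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
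If $p>M_A$, apply Theorem~\ref{thm:CR}. If $p\le M_A$, apply part b) of
Corollary~\ref{cor:main} in the first case and part a) in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\kappa=(\kappa_k)_{k\ge0}$ be the forward half of a $p$-branching circuit.
Define $\mathbf n$ by $n_0=1$ and $n_{k+1}=m_kn_k$. Then $n_k\ge p$ for $k\ge1$,
and $n_{k+L}=pn_k$. We need the following, whose proof we postpone.

\begin{prop}\label{prop:exists}
The string module $S(\kappa,\mathbf n)$ exists.
\end{prop}

\emph{The determinant.} Recall that $q=p^r$, and put $N=rL$. Then
$\kappa_{k+N}=\kappa_k$ and $n_{k+N}=qn_k$. So the submodule spanned by
$v_N,v_{N+1},\dots$ is $S(\kappa,q\mathbf n)$, and Lemma~\ref{lem:frob} gives
$$
c_{l+N,k+N}(g)=c_{lk}(g)\qquad\text{for all }g\in U_A(\F_q).
$$
Thus the action of $U_A(\F_q)$ on $\prod_k\F_qv_k$ commutes with the shift
$z:v_k\mapsto v_{k+N}$. This product is a free $\F_q[[z]]$-module with basis
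$v_0,\dots,v_{N-1}$. The matrix of $g$ in this basis is the value at $g$ of
$$
\Phi=\Bigl(\,\sum_{d\ge0}c_{l+dN,k}\,z^d\Bigr)_{0\le l,k<N},
$$
which is a matrix over $\cO[[z]]$. Modulo $z$ it is unitriangular, so we may
write
$$
\det\Phi=1+\sum_{m\ge1}\delta_mz^m,\qquad\delta_m\in\cO .
$$
Evaluation gives a continuous homomorphism
$$
\delta:U_A(\F_q)\to1+z\F_q[[z]].
$$
Note that $\delta_m(1)=0$ for all $m\ge1$. We shall show that for every $m\ge1$
the image of $\delta$ contains a series $1+cz^m+\cdots$ with $c\ne0$.

\emph{The heights occurring in $\delta_m$.} Put $H(l)=n_0+\cdots+n_{l-1}$, so
that $c_{lk}$ has height $H(l)-H(k)$. Put
$$
h_m=H(mN)=(1+q+\cdots+q^{m-1})h_1 .
$$
Then $h_d+h_{d'}\le h_{d+d'}$ and $qh_m<h_{m+1}$. For $0\le l<N$ and $d\ge1$ we
have
\begin{equation}\label{eq:height}
H(l+dN)-H(l)=h_d+(q^d-1)H(l)<h_d+(q^d-1)h_1=qh_d .
\end{equation}
Now $\delta_m$ is a signed sum of products
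$\prod_{k=0}^{N-1}c_{\sigma(k)+d_kN,\,k}$, where $\sigma$ is a permutation of
$\{0,\dots,N-1\}$ and the $d_k\geq 0$ have sum $m$. Since
$\sum_kH(k)=\sum_kH(\sigma(k))$, a nonzero product of this kind has height
$$
\sum_k\bigl(H(\sigma(k)+d_kN)-H(\sigma(k))\bigr)<q\sum_kh_{d_k}\le qh_m .
$$
The strict inequality follows from \eqref{eq:height}, because some $d_k$ is
positive. Hence
\begin{equation}\label{eq:vanish}
\delta_m\text{ vanishes in all heights }\ge qh_m .
\end{equation}

\emph{Elements with nontrivial determinant.} Fix $m\ge1$ and put
$$
x=\ad_{\kappa_{mN-1}}^{(n_{mN-1})}\cdots\ad_{\kappa_2}^{(n_2)}
\ad_{\kappa_1}^{(n_1)}(e_{\kappa_0}).
$$
This is a primitive element of height $h_m$. Let $T_k$ be the operator on
$S(\kappa,\mathbf n)$ that sends $v_0$ to $v_k$ and kills the other basis
vectors. Since $n_k=1$ only for $k=0$, the element $e_{\kappa_0}$ acts as $T_1$.
Also $T_ke_i^{(n)}=0$ for $n\ge1$, because the image of $e_i^{(n)}$ lies in the
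span of $v_1,v_2,\dots$. So \eqref{eq:ad} shows that if $y$ acts as $T_k$, then
$\ad_{\kappa_k}^{(n_k)}(y)$ acts as $T_{k+1}$. Therefore $x$ acts as $T_{mN}$.

As $x$ is primitive, $1+\epsilon x$ lies in $U_A(\F_p[\epsilon]/(\epsilon^2))$.
The value of $\Phi$ at this point is the diagonal matrix with entries
$1+\epsilon z^m,1,\dots,1$. It follows that $\delta_m(x)=1$.

Apply Lemma~\ref{lem:curve} with $s=e_{\kappa_0}$ and $n=qh_m$. Each
$g_\lambda-1$ begins in height at least $h_m$. If $1\le m'<m$, then
$qh_{m'}<h_m$, so \eqref{eq:vanish} gives $\delta_{m'}(g_\lambda)=0$. By
\eqref{eq:vanish} again,
$$
\delta_m(g_\lambda)=\lambda+\sum_{2\le n<q}\delta_m(x_n)\lambda^n .
$$
This is a nonzero polynomial in $\lambda$ of degree less than $q$. So it takes a
nonzero value $c$ at some $\lambda\in\F_q$, and for that $\lambda$ we have
$\delta(g_\lambda)=1+cz^m+\cdots$.

\emph{Conclusion.} The image $D$ of $\delta$ is a countably based, torsion-free,
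abelian pro-$p$ group. Hence it is a product of at most countably many copies of
$\Z_p$ \cite[Section 4.3]{RZ}. Every element of $D^p$ is a power series in $z^p$.
Therefore the elements $1+cz^m+\cdots$ just found, one for each $m$ prime to $p$,
are linearly independent in $D/D^p$. So $D\cong\Z_p^{\N}$. This proves the
theorem, subject to Proposition~\ref{prop:exists}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
A relation of $\cU_{\F_p}$, applied to one basis vector, involves only finitely
many basis vectors. So it suffices to construct the string module for the first
$d$ terms of $\kappa$ and $\mathbf n$, for every $d$.

Let $\Pi$ be the rooted tree with levels $0,\dots,d-1$ in which each vertex of
level $k<d-1$ has $m_k$ children. Order it so that the root is the least element,
and give the vertices of level $k$ the colour $\kappa_k$. There are $n_k$ of
them. Each has at most one parent, of colour $\kappa_{k-1}$, and at most $m_k$
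children, of colour $\kappa_{k+1}$. Definition~\ref{defn:circuit}, applied at
$k-1$, gives $a_{\kappa_k\kappa_{k-1}}\ne0$ and hence
$a_{\kappa_{k-1}\kappa_k}\ne0$. Together with the condition at $k$, this shows
that $\Pi$ is $A$-admissible. By Proposition~\ref{prop:poset}, $W(\Pi)$ is a
$\cU$-module.

The iterated wreath product $P$ of the cyclic groups of orders
$m_0,\dots,m_{d-2}$ is a $p$-group of colour-preserving automorphisms of $\Pi$.
It is transitive on each level. So the $P$-fixed ideals are $X_0,\dots,X_d$,
where $X_k$ consists of the vertices of level less than $k$. Let $m\ge1$. By
Proposition~\ref{prop:poset}a), the coefficient of $X_l$ in $e_i^{(m)}X_k$ is $1$
if $X_l\setminus X_k$ consists of $m$ vertices of colour $i$, and is $0$
otherwise. Consecutive levels have different colours, so the first case occurs
exactly when $l=k+1$ and $(i,m)=(\kappa_k,n_k)$. The module given by
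Lemma~\ref{lem:brauer} is therefore the required string module.
\end{proof}

\section{The Failure of Finite Presentation}\label{sec:rel}

When $p>M_A$, no element of an admissible poset has $p$ neighbours of one colour.
However, the $|a_{ij}|+2$ elements that make up a Serre relation may between them
have that many. This is enough to produce infinitely many classes in the next
degree.

\begin{thm}\label{thm:rel}
Suppose that either
\begin{itemize}
\item[a)] there are indices $i\ne j$ such that $a=|a_{ij}|$ and $b=|a_{ji}|$ are
at least $2$ and
$$
\max(a+1,b)<p<(a+1)(b-1),
$$
or
\item[b)] $p=3$ and there are four indices such that $a_{kl}=-1$ for any two
distinct indices $k,l$ among them.
\end{itemize}
Then $H^2(U_A(\F_p);\F_p)$ is infinite. If moreover $p>M_A$, then $U_A(\F_p)$ is
finitely generated but not finitely presented.
\end{thm}

\begin{cor}\label{cor:everyp}
For every odd prime $p$ there is a symmetric generalized Cartan matrix $A$ with
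$p>M_A$ such that $U_A(\F_p)$ is not finitely presented.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:everyp}]
For $p=3$ use the $4\times4$ matrix of case b). For $p\ge5$ use the $2\times2$
matrix with $a=b=p-2$, and note that $p<(p-1)(p-3)$.
\end{proof}

\begin{defn}\label{defn:spider}
Fix $i\ne j$ and put $a=|a_{ij}|$. A \textbf{spider of length $N$} for $(A,i,j)$
is a coloured poset whose Hasse diagram is a tree made up of the following parts.
\begin{itemize}
\item[1)] The \textbf{body} consists of an element $v$ of colour $j$ and elements
$u_0,\dots,u_a$ of colour $i$, each of which covers $v$.
\item[2)] There are $p$ \textbf{upper chains}. The least element of each covers
one element of the body.
\item[3)] There is one \textbf{lower chain}. Its greatest element is covered by
one element of the body.
\end{itemize}
All $p+1$ chains have $N$ elements and carry the same sequence of colours
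$\kappa=(\kappa_0,\dots,\kappa_{N-1})$, read from the bottom. We require the
inequalities of Definition~\ref{defn:adm} to hold, with the single exception that
$v$ has exactly $a+1$ neighbours of colour $i$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
A finitely generated pro-$p$ group is finitely presented if and only if its
second cohomology with coefficients in $\F_p$ is finite \cite[I.4.3]{Se}. So the
last assertion follows from the first and Theorem~\ref{thm:CR}. For the first we
use the following criterion, which is proved below.

\begin{prop}\label{prop:spider}
Suppose that there are arbitrarily long spiders for $(A,i,j)$. Suppose also that
there is a generalized Cartan matrix $\wt A$ such that
$|\wt a_{kl}|\ge|a_{kl}|$ for all $k,l$, $|\wt a_{ij}|=|a_{ij}|+1$, and
$p>M_{\wt A}$. Then $H^2(U_A(\F_p);\F_p)$ is infinite.
\end{prop}

By Lemma~\ref{lem:funct}a) we may assume that $I$ consists of the two or four
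indices named in the theorem.

In case a), obtain $\wt A$ by replacing $a$ with $a+1$. Let $N$ be odd and let
$\kappa=(j,i,j,\dots,i,j)$. Attach the $p+1$ chains to $u_0,\dots,u_a$, at most
$b-1$ to each. This is possible because $p+1\le(a+1)(b-1)$. Each $u_l$ then has
at most $b$ neighbours. Each element of a chain has at most $2\le\min(a,b)$
neighbours. So we have a spider.

In case b), call the indices $1,2,3,4$ and take $(i,j)=(1,2)$. Obtain $\wt A$ by
replacing both $a_{12}$ and $a_{21}$ with $-2$. Let $N\equiv2\pmod3$ and let
$\kappa=(3,4,1,3,4,1,\dots,3,4)$. Attach one upper chain to each of $v,u_0,u_1$,
and attach the lower chain to $v$. Apart from the neighbours $u_0,u_1$ of $v$, no
element has two neighbours of the same colour. So again we have a spider, and
Proposition~\ref{prop:spider} applies in both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spider}]
Put $\Gamma=U_A(\F_p)$, $\wt\Gamma=U_{\wt A}(\F_p)$ and $\wt\cU=\cU(\wt A)$. By
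Theorem~\ref{thm:CR}, both groups are generated by their simple root groups. So
$\wt\Gamma$ is finitely generated, and the map $\wt\Gamma\to\Gamma$ of
Lemma~\ref{lem:funct}b) is surjective. Let $K$ be its kernel. In the exact
sequence
$$
H^1(\wt\Gamma;\F_p)\longrightarrow H^1(K;\F_p)^{\Gamma}\longrightarrow
H^2(\Gamma;\F_p)
$$
the first term is finite. It therefore suffices to show that there are infinitely
many continuous homomorphisms $K\to\F_p$ that are invariant under conjugation by
$\wt\Gamma$. We construct one from each spider.

Let $J$ be the kernel of $\wt\cU\to\cU(A)$. Since $\cU(A)$ is a free abelian
group, $J\otimes\F_p$ is the kernel of $\wt\cU_{\F_p}\to\cU(A)_{\F_p}$. So
$g\in\wt\Gamma$ lies in $K$ exactly when all homogeneous components of $g-1$ lie
in $J\otimes\F_p$. Put
$$
s=\ad_i^{(a+1)}(e_j)\in J .
$$
In $\wt\cU[t]$ the polynomial $\exp(te_i)\,e_j\exp(-te_i)$ has degree at most
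$a+1$, and its coefficient of $t^{a+1}$ is $s$. Taking $m$-th powers, we find
that
$$
s^{(m)}=\ad_i^{(m(a+1))}(e_j^{(m)})\in\wt\cU .
$$
For $m\ge1$ this element lies in $J$, because $\cU(A)$ is torsion-free.

\emph{A bimodule quotient of $J$.} Let $\Pi$ be a spider of length $N$. It is
$\wt A$-admissible, so $W=W(\Pi)$ is a $\wt\cU$-module. Let $X_0$ be the lower
chain, and let $X_1$ be the union of $X_0$ and the body. By
Proposition~\ref{prop:poset}b), $s$ acts on $W$ as $E_{u_0}\cdots E_{u_a}E_v$,
and every other Serre relation of $A$ acts as zero. An ideal that does not
contain $v$ is contained in $X_0$, and the whole body can be added to it only if
it equals $X_0$. Hence $s$ sends $X_0$ to $X_1$ and kills every other ideal.

Let $W_0$ be the quotient module of $W$ whose basis consists of the ideals
contained in $X_0$. Let $W_1$ be the submodule spanned by the ideals containing
$X_1$. Then $W_0$ is the module of a single chain coloured by $\kappa$, and $W_1$
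is the module of $p$ disjoint such chains. A cyclic group $P$ of order $p$
permutes these $p$ chains. This action need not extend to $\Pi$. But on $W_1$ it
commutes with $\wt\cU$ and fixes $X_1$.

For $y,y'\in\wt\cU$, the operator $ysy'$ therefore factors as
\begin{equation}\label{eq:factor}
W\longrightarrow W_0\longrightarrow W_1^P\subset W .
\end{equation}
The Serre relations of $A$ generate $J\otimes\Q$ as an ideal. So a nonzero
multiple of any element of $J$ acts as a sum of such operators. Since $W$ is
torsion-free, every element of $J$ acts by an operator that factors as in
\eqref{eq:factor}. No ideal is contained in $X_0$ and also contains $X_1$, so
$J^2$ acts as zero.

Put $C=W_0\otimes\F_p$. This is the string module $S(\kappa,(1,\dots,1))$ for
$\wt A$; call its basis $v_0,\dots,v_N$. The $P$-fixed basis elements of $W_1$
are the ideals that contain the same number $k$ of elements from each upper
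chain. By Proposition~\ref{prop:poset}a), Lemma~\ref{lem:brauer} gives a map
$\beta:W_1^P\to C'$, where $C'$ is the string module $S(\kappa,(p,\dots,p))$.
Call its basis $v'_0,\dots,v'_N$. Composing the middle map of \eqref{eq:factor}
with $\beta$, we obtain a map of $\wt\cU_{\F_p}$-bimodules
$$
\theta:J\otimes\F_p\longrightarrow\Hom(C,C').
$$
It kills products of two elements of $J\otimes\F_p$. Counting the elements added
to an ideal, we see that the coefficient of $v'_k$ in $\theta(y)v_l$, for
homogeneous $y$, is zero unless $y$ has height
\begin{equation}\label{eq:entry}
(N-l)+(a+2)+pk .
\end{equation}
In particular $\theta$ vanishes in all large heights.

\emph{The trace.} Identify $C'$ with $C$ by $v'_k\leftrightarrow v_k$. By
Lemma~\ref{lem:frob} this identification respects the action of $\wt\Gamma$.
Define a continuous map
$$
\tau:K\to\F_p,\qquad\tau(g)=\tr\theta(g-1).
$$
It is a homomorphism, since $gg'-1=(g-1)+(g'-1)+(g-1)(g'-1)$. It is invariant
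under conjugation by $w\in\wt\Gamma$, since
$$
\theta(wgw^{-1}-1)=w\,\theta(g-1)\,w^{-1}.
$$

\emph{The trace is nonzero near the identity.} Put
$$
x=\ad_{\kappa_{N-1}}^{(p)}\cdots\ad_{\kappa_1}^{(p)}\ad_{\kappa_0}^{(p)}(s)\in J .
$$
This element has height $h=a+2+pN$. For any colour $c$, the element $e_c^{(n)}$
acts as zero on $C'$ when $0<n<p$, and $e_c^{(p)}$ acts as zero on $C$. So
\eqref{eq:ad} gives
$$
\theta\bigl(\ad_c^{(p)}(y)\bigr)=e_c^{(p)}\theta(y)\qquad(y\in J).
$$
The map $\theta(s)$ sends $v_N$ to $v'_0$ and kills the other basis vectors. It
follows that $\theta(x)$ sends $v_N$ to $v'_N$ and kills the other basis vectors.
Thus $\tr\theta(x)=1$.

Apply Lemma~\ref{lem:curve} to $\wt A$, with $\lambda=1$ and $n=h$. It gives
$g\in\wt\Gamma$ such that $g\equiv1+x$ modulo terms of height greater than $h$.
The last sentence of that lemma shows that $g\in K$. For $k=l$ the height
\eqref{eq:entry} equals $a+2+N+(p-1)l$, which is at most $h$. So the terms of $g$
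of height greater than $h$ do not contribute to the trace, and $\tau(g)=1$.

As $N$ tends to infinity so does $h$, and these elements $g$ tend to $1$. But
finitely many continuous homomorphisms $K\to\F_p$ vanish together on some
neighbourhood of $1$. Hence infinitely many of the homomorphisms $\tau$ are
distinct. This completes the proofs of Proposition~\ref{prop:spider} and
Theorem~\ref{thm:rel}.
\end{proof}

\section{Applications to Complete Kac--Moody Groups}\label{sec:appl}

We recall the following facts from \cite{Ro}; see also \cite[Chapter 8]{Ma1}. The
group $U_A(\F_q)$ is a compact open subgroup of $G^{\mathrm{pma}}_A(\F_q)$. The
minimal Kac--Moody group $G_A(\F_q)$ embeds in $G^{\mathrm{pma}}_A(\F_q)$. Its
intersection with $U_A(\F_q)$ is the group $U^+$ generated by the root groups of
the positive real roots, and each of these root groups is isomorphic to the
additive group of $\F_q$.

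\begin{cor}\label{cor:dense}
Under the hypotheses of Corollary~\ref{cor:main}, the closure of $G_A(\F_q)$ has
infinite index in $G^{\mathrm{pma}}_A(\F_q)$ for every power $q$ of $p$.
\end{cor}

\begin{proof}
Since $U_A(\F_q)$ is open and closed, it meets the closure of $G_A(\F_q)$ in the
closure of $U^+$. The group $U^+$ is generated by elements of order $p$. So it
lies in the kernel of the epimorphism from $U_A(\F_q)$ onto the torsion-free
group $\Z_p^{\N}$.
\end{proof}

Note that this applies to matrices that are symmetrizable and $2$-spherical, the
latter meaning that $a_{ij}a_{ji}\le3$ for all $i\ne j$. For $p=2$ or $3$, case
b) of Corollary~\ref{cor:main} covers
$$
A=\begin{pmatrix}2&-p&-p\\-1&2&-1\\-1&-1&2\end{pmatrix}
$$
over all finite fields of characteristic $p$.

\begin{cor}\label{cor:local}
If $A$ has a $p$-branching circuit, then no compact open subgroup of
$G^{\mathrm{pma}}_A(\F_q)$ is finitely generated. Under hypothesis a) or b) of
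Theorem~\ref{thm:rel}, no open pro-$p$ subgroup of $G^{\mathrm{pma}}_A(\F_p)$ is
finitely presented.
\end{cor}

\begin{proof}
Any two compact open subgroups are commensurable. Finite generation of profinite
groups and finite presentation of pro-$p$ groups pass both to and from open
subgroups. Now apply Theorems~\ref{thm:gen} and~\ref{thm:rel}.
\end{proof}

\end{document}
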